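\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=2.45cm,bottom=2.45cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Radial mountain pass solutions]{Radial mountain pass solutions of quasi-linear problems: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J62; 58E05}
\keywords{Quasi-linear elliptic equations, mountain pass level, Schwarz symmetrization, Ekeland's principle}

\begin{document}

\begin{abstract}
We give a short proof of Squassina's theorem on radially decreasing solutions of quasi-linear elliptic problems at the unrestricted mountain pass level. It uses neither nonsmooth critical point theory nor polarization. We also correct an exponent in the original statement.
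\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Introduction}
The aim of this note is to prove by elementary means the principal result of Squassina \cite[Theorem 1.2]{Sq}. It concerns the problem
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
-\operatorname{div}\big(j_\xi(u,|\nabla u|)\big)+j_s(u,|\nabla u|)=g(|x|,u) & \text{in $B_1$},\\
u=0 & \text{on $\partial B_1$},
\end{cases}
\end{equation}
in the unit ball of $\R^N$, $N\geq3$, with energy $f:H^1_0(B_1)\to\R\cup\{+\infty\}$ given by
\[
f(u)=\int_{B_1}j(u,|\nabla u|)\,dx-\int_{B_1}G(|x|,u)\,dx.
\]
The theorem provides a bounded, radially decreasing solution at the mountain pass level \cite{AR}, this level being computed over all curves, symmetric or not. There are two obstacles: $f$ is in general only lower semi-continuous, and Schwarz symmetrization is discontinuous in $H^1_0$ (cf.~\cite{AL}). In \cite{Sq} they are overcome by extending Van Schaftingen's symmetric minimax principle \cite{VS}, which rests on iterated polarizations, to the weak slope theory of \cite{Co,CDM,DM}. The Palais--Smale condition, the passage from critical points to solutions and the $L^\infty$ bound are then taken from Pellacci and Squassina \cite{PS}. The related later papers \cite{PS2,Sq2,SVS} also work with polarization, and with the weak slope when the functional is nonsmooth.

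We proceed differently. First, we symmetrize finitely many points of a curve and join them by segments. Convexity in the gradient makes the cost arbitrarily small, so only radially decreasing functions matter (Proposition~\ref{curves}). Second, we add to $f$ a small multiple of the \emph{unweighted} integral $\int_0^1|u'|^2dr$. The new functional is of class $C^1$ on a space of bounded functions of one variable, and Ekeland's principle gives approximate solutions (Proposition~\ref{approx}). Finally, we bound these by differential inequalities for their flux and pass to the limit by dominated convergence. Beyond basic real analysis and Sobolev space theory, we quote only Ekeland's principle and the classical properties of symmetrization. The abstract minimax principle of \cite{Sq} is neither used nor reproved.

Several of these ideas have precedents. Rearranged curves are used to compare minimax levels of semi-linear problems in \cite{Am,HIT}. Variational methods in cones of monotone radial functions appear in \cite{BNW,ST}, and the mountain pass theorem on convex sets in \cite{Sz}. Liu, Liu and Wang \cite{LLW} smooth quasi-linear functionals by a different perturbation, of $4$-Laplacian type. The Riccati inequality in Lemma~\ref{energy} is a form of Picone's identity (cf.~\cite{AH}), and exponential weights are a standard device for quadratic gradient terms (cf.~\cite{BMP}).

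\subsection{The main result}
Let $j=j(s,t)$ be of class $C^1$ on $\R\times[0,\infty)$. The vector $j_\xi(s,|\xi|)$ is $j_t(s,|\xi|)\xi/|\xi|$, and is zero for $\xi=0$. Let $g(r,s)$ be a Carath\'eodory function on $[0,1)\times\R$ and put $G(r,s)=\int_0^sg(r,\sigma)\,d\sigma$. Unless a range is indicated, the following conditions hold for all $r,s,t$. One constant $R>0$ serves for all the thresholds.

\subsubsection{Assumptions on $j$}
For some $\alpha_0>0$ and some positive, continuous, increasing functions $\alpha,\beta$,
\begin{gather}
t\mapsto j(s,t)\ \text{ is strictly convex and increasing},\label{j1}\\
\alpha_0t^2\leq j(s,t)\leq\alpha(|s|)t^2,\qquad |j_s(s,t)|\leq\beta(|s|)t^2,\label{j2}\\
sj_s(s,t)\geq0\quad\text{for $|s|\geq R$},\label{j3}\\
j(|s|,t)\leq j(s,t).\label{j4}
\end{gather}

\subsubsection{Assumptions on $g$}
For some $p\in(2,2N/(N-2))$, $\mu>2$ and $C>0$,
\begin{gather}
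|g(r,s)|\leq C(1+|s|^{p-1}),\qquad \lim_{s\to0}g(r,s)/s=0\ \text{ uniformly in $r$},\label{g1}\\
0<\mu G(r,s)\leq sg(r,s)\quad\text{for $|s|\geq R$},\label{g2}\\
r\mapsto g(r,s)\ \text{ is nonincreasing},\label{g3}\\
G(r,s)\leq G(r,|s|).\label{g4}
\end{gather}

\subsubsection{Joint assumptions}
For some $\delta>0$,
\begin{gather}
\mu j(s,t)-sj_s(s,t)-tj_t(s,t)\geq\delta t^2\quad\text{for $|s|\geq R$},\label{jg1}\\
\lim_{s\to+\infty}\alpha(s)/s^{\mu-2}=0.\label{jg2}
\end{gather}

\begin{remark}
These are the hypotheses of \cite{Sq} with one necessary correction: there \eqref{jg1} and \eqref{jg2} are printed with $p$ in place of $\mu$. The results of \cite{PS} on which \cite{Sq} relies require the exponent in these two conditions to be the one in \eqref{g2} (see \cite[(2.3), (2.4) and Theorem 2.3]{PS}). Without this link the statement is false. Indeed,
\[
N=3,\qquad j(s,t)=(1+s^2)t^2,\qquad g(r,s)=|s|s,\qquad \mu=3,\qquad p=5
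\]
satisfy all the printed hypotheses, since $5j-sj_s-tj_t=(3+s^2)t^2$ and $(1+s^2)/s^3\to0$. But if $u\in H^1_0\cap L^\infty(B_1)$ solves \eqref{P}, testing with $u$ and using Poincar\'e's inequality gives
\[
\int_{B_1}|u|^3=\int_{B_1}\big(2|\nabla u|^2+|\nabla(u^2)|^2\big)\geq\pi^2\int_{B_1}(2u^2+u^4)\geq\pi^2\int_{B_1}|u|^3,
\]
so $u=0$. Our formulation includes the case $\mu=p$, where the two versions coincide, and also allows $\mu<p$.
\end{remark}

\subsubsection{Statement}
As in \cite{Sq}, the mountain pass level is
\[
c=\inf_{\gamma\in\Gamma}\sup_{[0,1]}f\circ\gamma,\qquad
\Gamma=\big\{\gamma\in C([0,1],H^1_0(B_1)):\ \gamma(0)=0,\ f(\gamma(1))<0\big\}.
\]
A function is called radially decreasing if it is a nonincreasing function of $|x|$.

\begin{theorem}\label{main}
Under \eqref{j1}--\eqref{jg2} we have $0<c<\infty$, and \eqref{P} has a nonnegative, radially decreasing distributional solution $u\in H^1_0\cap L^\infty(B_1)$ with $f(u)=c$. In particular $u\neq0$. Moreover, $u$ is Lipschitz continuous.
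\end{theorem}

\subsection{Conventions and first consequences}
We identify radial functions with their profiles and normalize Lebesgue measure so that $\int_{B_1}w(|x|)\,dx=\int_0^1r^{N-1}w\,dr$. This only multiplies $f$ by a positive constant. Replacing $\alpha$ by $\alpha+1$, we assume $\alpha\geq1$.

By \eqref{j2}, the functions $j$, $j_s$ and $j_t$ vanish at $t=0$. Convexity gives
\[
j(s,t)+(t'-t)j_t(s,t)\leq\alpha(|s|)t'^2\qquad\text{for all $t'\geq0$}.
\]
Taking $t'=2t$ and $t'=j_t/(2\alpha)$, and using $j\geq\alpha_0t^2$, we get
\begin{equation}\label{conv}
tj_t\geq j+\frac{j_t^2}{4\alpha(|s|)},\qquad \alpha_0t\leq j_t\leq4\alpha(|s|)t.
\end{equation}
With $\lambda=\beta(R)/\alpha_0$, conditions \eqref{j2}, \eqref{j3}, \eqref{jg1} and the inequality $tj_t\geq j$ yield
\begin{equation}\label{js}
|j_s|\leq\lambda j\quad\text{for $0\leq s\leq R$},\qquad 0\leq sj_s\leq(\mu-1)j\quad\text{for $s\geq R$}.
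\end{equation}
By \eqref{g2} the ratio $G(r,s)/s^\mu$ is nondecreasing for $s\geq R$. By \eqref{g3} it follows, with $\kappa=G(1/2,R)/R^\mu>0$, that
\begin{equation}\label{super}
sg(r,s)\geq G(r,s)\geq\kappa s^\mu\qquad\text{for $r\leq1/2$ and $s\geq R$}.
\end{equation}

Fix $\varphi\in C_c^\infty(B_{1/2})\setminus\{0\}$ with $0\leq\varphi\leq1$. By \eqref{super} and \eqref{jg2},
\[
f(\tau\varphi)\leq C\alpha(\tau)\tau^2-\kappa\tau^\mu\int_{B_1}\varphi^\mu+C\to-\infty\qquad\text{as $\tau\to+\infty$},
\]
so $c<\infty$. By \eqref{j2}, \eqref{g1} and Sobolev's inequality, $f(u)\geq\frac{\alpha_0}2\|\nabla u\|_2^2-C\|\nabla u\|_2^p$. Thus every curve in $\Gamma$ crosses a fixed small sphere on which $\inf f>0$, so $c>0$.

\section{Tools from rearrangement theory}

\subsection{Schwarz symmetrization}
Let $\mathcal L$ be the set of nonnegative Lipschitz functions on $\overline{B_1}$ that vanish on $\partial B_1$. The symmetrization $w^*$ of $w\in\mathcal L$ is the radially decreasing function equimeasurable with $w$. We use the following classical facts (see \cite{BS,BZ}). The map $w\mapsto w^*$ sends $\mathcal L$ into itself, does not increase Lipschitz constants, and satisfies $\|w_1^*-w_2^*\|_\infty\leq\|w_1-w_2\|_\infty$. The P\'olya--Szeg\H o inequality
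\begin{equation}\label{PSz}
\int_{B_1}\Theta(|\nabla w^*|)\leq\int_{B_1}\Theta(|\nabla w|)
\end{equation}
holds for every convex increasing $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(0)=0$. The next lemma is known (cf.~\cite{HS}) and follows quickly from \eqref{PSz}.

\begin{lemma}\label{rearr}
For every $w\in\mathcal L$ we have $f(w^*)\leq f(w)$.
\end{lemma}

\begin{proof}
Apply \eqref{PSz} with $\Theta=j(i/n,\cdot)$ to the slice $\min\{(w-i/n)^+,1/n\}$, whose symmetrization is the corresponding slice of $w^*$. Summing over $i\geq0$ and letting $n\to\infty$ gives $\int j(w^*,|\nabla w^*|)\leq\int j(w,|\nabla w|)$. Next,
\[
\int_{B_1}G(|x|,w)\,dx=\int_0^\infty\int_{\{w>s\}}g(|x|,s)\,dx\,ds.
\]
By \eqref{g3}, the inner integral does not decrease when $\{w>s\}$ is replaced by the centered ball of the same measure.
\end{proof}

\subsection{Symmetric polygonal curves}

\begin{proposition}\label{curves}
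For every $\eta>0$ there is a polygonal curve $\gamma\in\Gamma$ whose vertices are radially decreasing elements of $\mathcal L$ and for which $\sup f\circ\gamma<c+\eta$.
\end{proposition}

\begin{proof}
Take $\gamma\in\Gamma$ with $\sup f\circ\gamma<c+\eta$. We modify it three times, preserving this inequality and the conditions $\gamma(0)=0$, $f(\gamma(1))<0$.

First replace $\gamma$ by the continuous curve $\min\{|\gamma|,k\}$. Taking absolute values does not increase $f$, by \eqref{j4} and \eqref{g4}. Truncation does not increase $\int j$, since $j\geq0=j(k,0)$. For large $k$ it changes $\int G$ by a uniformly small amount, because $\int G$ is continuous on $L^p$ and the curve is compact in $L^p$.

The curve now lies in the convex set $D=\{u\in H^1_0(B_1):0\leq u\leq k\}$. The functional $f$ is continuous on $D$ by \eqref{j2} and dominated convergence, and $\mathcal L\cap D$ is dense in $D$. So we may replace $\gamma$ by a uniformly close polygonal curve with vertices in $\mathcal L\cap D$. Then all the functions $\gamma(\tau)$ have a common Lipschitz constant $L$, and $\gamma$ is continuous in the norm $\|\cdot\|_\infty$.

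Finally put $w_i=\gamma(i/n)^*$ for $0\leq i\leq n$. These functions are $L$-Lipschitz with values in $[0,k]$, and $d_n=\max_i\|w_{i+1}-w_i\|_\infty\to0$. If $w=(1-\theta)w_i+\theta w_{i+1}$ with $0\leq\theta\leq1$, then \eqref{j1} gives
\[
j(w,|\nabla w|)\leq(1-\theta)j(w,|\nabla w_i|)+\theta j(w,|\nabla w_{i+1}|).
\]
Since $j_s$ and $g$ are bounded for $0\leq s\leq k$ and $t\leq L$, we obtain
\[
f(w)\leq(1-\theta)f(w_i)+\theta f(w_{i+1})+Cd_n,
\]
with $C$ independent of $n$. By Lemma~\ref{rearr}, the polygonal curve through $w_0,\dots,w_n$ has the required properties when $n$ is large.
\end{proof}

\section{Tools from smooth critical point theory}

\subsection{The mountain pass lemma on a convex set}
Ekeland's principle \cite{Ek} states that, if $I$ is continuous and bounded below on a complete metric space and $\eta>0$, then some point $x$ satisfies $I(x)\leq\inf I+\eta$ and $I(y)\geq I(x)-\eta\,d(x,y)$ for all $y$. The following consequence is standard (cf.~\cite{AE,Sz}); we include its proof.

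\begin{lemma}\label{mp}
Let $K$ be a closed convex subset of a Banach space $X$, let $F\in C^1(X)$ and let $u_0,u_1\in K$. Suppose that
\[
\bar c=\inf_\gamma\max_{[0,1]}F\circ\gamma>\max\{F(u_0),F(u_1)\},
\]
where $\gamma$ ranges over the continuous curves in $K$ from $u_0$ to $u_1$. Then for every $\eta>0$ there is $u\in K$ with $\bar c\leq F(u)\leq\bar c+\eta$ and
\[
F'(u)(w-u)\geq-\eta\|w-u\|\qquad\text{for all $w\in K$}.
\]
\end{lemma}

\begin{proof}
Apply Ekeland's principle to $I(\gamma)=\max F\circ\gamma$, with the uniform distance. Let $\gamma$ be the resulting curve and $T\subset(0,1)$ the compact set where $F\circ\gamma$ is maximal. Suppose that no $\gamma(\tau)$ with $\tau\in T$ has the required property. Then for each $\tau\in T$ some $w\in K$ satisfies
\[
F'(\gamma(\tau))(w-\gamma(\tau))+\eta\|w-\gamma(\tau)\|<0.
\]
This condition is open in $\tau$ and convex in $w$. A partition of unity therefore gives a continuous $w:[0,1]\to K$ that satisfies it on $T$ and equals $\gamma$ at $0$ and $1$. Put
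\[
d=\min_T\|w-\gamma\|>0,\qquad \sigma=\frac{d\,(w-\gamma)}{\max\{d,\|w-\gamma\|\}}.
\]
The curves $\gamma+\theta\sigma$ are admissible for $0\leq\theta\leq1$, we have $\|\sigma\|\leq d$, and $F'(\gamma)\sigma<-\eta d$ on $T$. By compactness, $I(\gamma+\theta\sigma)<I(\gamma)-\eta\theta d$ for small $\theta>0$. This contradicts the choice of $\gamma$.
\end{proof}

\subsection{The regularized functional}
Let
\[
X=\{u\in H^1(0,1):u(1)=0\},\qquad \|u\|=\|u'\|_{L^2(0,1)},\qquad K=\{u\in X:u'\leq0\}.
\]
The space $X$ embeds continuously in $C[0,1]$ and, through $u\mapsto u(|x|)$, in $H^1_0(B_1)$. By the first embedding and the bounds \eqref{j2}, \eqref{g1} and \eqref{conv}, the functional
\[
f_\eps(u)=f(u)+\frac\eps2\int_0^1|u'|^2\,dr
\]
is of class $C^1$ on $X$. To each $u\in K$ we associate its slope and its flux,
\begin{equation}\label{flux}
v=-u'\geq0,\qquad \Phi(r)=\int_0^r\rho^{N-1}\big(g(\rho,u)-j_s(u,v)\big)\,d\rho.
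\end{equation}
From now on $j,j_s,j_t$ are evaluated at $(u,v)$ and $g,G$ at $(r,u)$ when no argument is shown. An integration by parts gives
\begin{equation}\label{deriv}
f_\eps'(u)\varphi=\int_0^1\big(r^{N-1}j_t+\eps v-\Phi\big)(-\varphi')\,dr\qquad\text{for $u\in K$, $\varphi\in X$}.
\end{equation}

\begin{proposition}\label{approx}
There are $\eps_n\in(0,2^{-n}]$, $u_n\in K$ and $h_n\in L^2(0,1)$ such that $f_{\eps_n}(u_n)\to c$ and each triple $(\eps,u,h)=(\eps_n,u_n,h_n)$ satisfies
\begin{equation}\label{eq}
r^{N-1}j_t+\eps v=(\Phi+h)^+\quad\text{a.e. in $(0,1)$},\qquad \|h\|_{L^2(0,1)}\leq\eps^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ be given by Proposition~\ref{curves} with $\eta=1/n$. It is a continuous curve in $K$. Choose $\eps\in(0,2^{-n}]$ so small that $\max f_\eps\circ\gamma<c+1/n$ and $f_\eps(\gamma(1))<0$. Every curve in $K$ from $0$ to $\gamma(1)$ belongs to $\Gamma$, and $f_\eps\geq f$. Hence the level $\bar c$ of $f_\eps$ over these curves satisfies $0<c\leq\bar c<c+1/n$. Lemma~\ref{mp} with $\eta=\eps^2$ gives $u\in K$ with $c\leq f_\eps(u)\leq c+1/n+\eps^2$ and, by \eqref{deriv},
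\[
\int_0^1Q\,(\tilde v-v)\,dr\geq-\eps^2\|\tilde v-v\|_2\quad\text{for all $0\leq\tilde v\in L^2(0,1)$},
\]
where $Q=r^{N-1}j_t+\eps v-\Phi$. Set $h=Q$ on $\{v>0\}$ and $h=-\Phi^+$ on $\{v=0\}$. Then the equation in \eqref{eq} holds, and $Qh=h^2$. Take $\tilde v=(v-\theta h)^+$. As $\theta\downarrow0$, we have $(\tilde v-v)/\theta\to-h$ in $L^2$ by dominated convergence. Thus $\|h\|_2^2\leq\eps^2\|h\|_2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Some a priori estimates}
In this subsection $(\eps,u,h)$ is one of the triples of Proposition~\ref{approx}, with $n$ large. All constants are independent of $n$.

Multiplying \eqref{eq} by $v$ gives $v\Phi=r^{N-1}vj_t+\eps v^2-vh$. Since $\mu>2$, Young's inequality yields
\begin{equation}\label{young}
\frac\eps2v^2-\frac{h^2}{2\eps}\ \leq\ v\Phi-r^{N-1}vj_t\ \leq\ \frac{\mu\eps}2v^2+C\frac{h^2}\eps.
\end{equation}
Equation \eqref{eq} also gives $(\Phi^+)^2\leq3(r^{N-1}j_t^2+\eps v^2+h^2)$. Combining this with \eqref{conv}, the left half of \eqref{young} and $\alpha\geq1$, we get
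\begin{equation}\label{key}
v\Phi\geq r^{N-1}j+\frac{(\Phi^+)^2}{12\alpha(u)}-\frac{h^2}\eps.
\end{equation}
The error terms are harmless, because $\int_0^1h^2/\eps\leq\eps^3$.

\begin{lemma}\label{energy}
We have $\int_0^1r^{N-1}v^2\,dr\leq C$.
\end{lemma}

\begin{proof}
Put $\ell(s)=\lambda$ for $0\leq s<R$ and $\ell(s)=(\mu-1)/s$ for $s\geq R$, so that $j_s\leq\ell j$ by \eqref{js}. Define
\[
\psi(s)=\exp\Big(-\int_0^s\ell\Big),\qquad \omega=12\alpha\psi/\ell.
\]
For $s\geq R$ the function $\psi$ is a constant multiple of $s^{1-\mu}$. Hence $\omega$ is bounded and tends to $0$ at infinity, by \eqref{jg2}. By \eqref{key}, the function $z=\psi(u)\Phi$ satisfies the Riccati inequality
\[
z'=\psi(u)\big[r^{N-1}(g-j_s)+\ell(u)v\Phi\big]\geq r^{N-1}\psi(u)g+\frac{(z^+)^2}{\omega(u)}-C\frac{h^2}\eps.
\]
Multiply by $(b-r)^2$, integrate by parts over $(a,b)\subset(0,1)$, and use $2(b-r)z\leq(b-r)^2(z^+)^2/\omega+\omega$. The result is
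\begin{equation}\label{ric}
(b-a)^2z(a)+\int_a^b(b-r)^2r^{N-1}\psi(u)g\,dr\leq\int_a^b\omega(u)\,dr+C\eps^3.
\end{equation}

First take $(a,b)=(0,1/2)$, and note that $z(0)=0$. If $u(1/2)\geq R$, the left side is at least a fixed positive constant, by \eqref{super}. The right side is at most $\sup_{s\geq u(1/2)}\omega(s)+C\eps^3$. Hence $u(1/2)\leq M$ for some constant $M\geq R$.

Now let $a\in[0,1/2]$ be the first point where $u\leq M$, and take $b=1$. Since $\psi g\geq-C$ by \eqref{g1} and \eqref{g2}, inequality \eqref{ric} gives $z(a)\leq C$. Therefore $u(a)\Phi(a)\leq C$. On $(0,a)$ we have $u>R$, so \eqref{g2}, \eqref{jg1} and the right half of \eqref{young} give
\[
u(a)\Phi(a)=\int_0^a(u\Phi'-v\Phi)\,dr\geq\int_0^a\Big[r^{N-1}(\mu G-\mu j+\delta v^2)-\frac{\mu\eps}2v^2\Big]dr-C\eps^3.
\]
On $(a,1)$ we have $|G|\leq C$ and $j\geq\alpha_0v^2$. Adding $\mu f_\eps(u)$ to both sides, we conclude that
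\[
\min\{\delta,\mu\alpha_0\}\int_0^1r^{N-1}v^2\,dr\leq\mu f_\eps(u)+u(a)\Phi(a)+C\leq C.\qedhere
\]
\end{proof}

\begin{lemma}\label{sup}
We have $0\leq u\leq C$ and $0\leq v\leq C+|h|/\eps$.
\end{lemma}

\begin{proof}
Let $m=u(0)=\max u$. By \eqref{js} and \eqref{key},
\[
\Phi'\leq r^{N-1}g+\lambda\,\mathbf 1_{\{u<R\}}\,(v\Phi+h^2/\eps),
\]
and so
\[
\big(e^{\lambda\min\{u,R\}}\Phi\big)'\leq C(1+m^{p-1})r^{N-1}+Ch^2/\eps.
\]
Thus $\Phi^+\leq C(1+m^{p-1})r^N+C\eps^3$. By \eqref{conv} and \eqref{eq} we have $(\alpha_0r^{N-1}+\eps)v\leq\Phi^++|h|$, whence
\begin{equation}\label{slope}
v\leq C(1+m^{p-1})r+C\eps^2+|h|/\eps.
\end{equation}
It remains to bound $m$. Lemma~\ref{energy} and the Cauchy--Schwarz inequality give $u(r)=\int_r^1v\leq Cr^{-(N-2)/2}$. Integrating \eqref{slope} over $(0,r)$, we find
\[
m\leq Cr^{-(N-2)/2}+C(1+m^{p-1})r^2+C\qquad\text{for $0<r\leq1$}.
\]
Since $p$ is subcritical, we can fix $q$ with $(p-2)/2<q<2/(N-2)$. If $m\geq1$, the choice $r=m^{-q}$ gives
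\[
m\leq Cm^{q(N-2)/2}+Cm^{p-1-2q}+C.
\]
Both exponents are less than $1$, so $m\leq C$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} concluded}
Let $v_n$ and $\Phi_n$ be the slope and flux of $u_n$. Since $\|h_n/\eps_n\|_2\leq2^{-n}$, the series $\sum_n|h_n|/\eps_n$ converges in $L^2(0,1)$ and almost everywhere. By Lemma~\ref{sup}, the $u_n$ are uniformly bounded and the $v_n$ are dominated by a single $L^2$ function. Hence the $\Phi_n'$ are dominated by a single $L^1$ function. By the Arzel\`a--Ascoli theorem, along a subsequence $u_n\to u$ and $\Phi_n\to\Phi$ uniformly.

For almost every $r$ we have $h_n(r)\to0$ and $\limsup v_n(r)\leq C$. By \eqref{eq}, every limit point $v(r)$ of $v_n(r)$ solves
\begin{equation}\label{limit}
r^{N-1}j_t(u(r),v(r))=\Phi^+(r).
\end{equation}
By strict convexity this equation has at most one solution. So $v_n\to v$ almost everywhere, with $0\leq v\leq C$. Dominated convergence now shows that $u(r)=\int_r^1v$, that $\Phi$ is the flux \eqref{flux} of $u$, and that
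\[
f(u)=\lim_nf_{\eps_n}(u_n)=c.
\]
In particular $u$ is nonnegative, radially decreasing, Lipschitz continuous and nonzero, and it vanishes on $\partial B_1$.

We claim that $\Phi\geq0$. Otherwise, let $(a,b)$ be a component of $\{r\in(0,1):\Phi(r)<0\}$, so that $\Phi(a)=0$. By \eqref{limit}, $v=0$ on $(a,b)$. There $u$ equals a constant $s_0$ and $j_s=0$, so
\[
0>\Phi(r)=\int_a^r\rho^{N-1}g(\rho,s_0)\,d\rho\qquad\text{for $a<r<b$}.
\]
By \eqref{g3} this forces $g(\cdot,s_0)<0$ on $(a,b)$, and hence $\Phi(b)<0$. Therefore $b=1$ and $s_0=u(1)=0$. This is impossible, since $g(\cdot,0)=0$ by \eqref{g1}.

Thus $r^{N-1}j_t(u,v)=\Phi$. Given $\varphi\in C_c^\infty(B_1)$, let $\bar\varphi(r)$ be its mean over the sphere of radius $r$. Since $\nabla u=-v\,x/|x|$ and $\Phi(0)=\bar\varphi(1)=0$,
\begin{align*}
\int_{B_1}j_\xi(u,|\nabla u|)\cdot\nabla\varphi\,dx
&=-\int_0^1\Phi\,\bar\varphi'\,dr=\int_0^1\Phi'\,\bar\varphi\,dr\\
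&=\int_{B_1}\big(g(|x|,u)-j_s(u,|\nabla u|)\big)\varphi\,dx.
\end{align*}
Hence $u$ is a distributional solution of \eqref{P}. \qed

\end{document}
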